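\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false,urlbordercolor=white]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{probn}{Problem}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\JJ{\mathrm{J}}
\def\Aut{\mathrm{Aut}}
\def\Pic{\mathrm{Pic}}
\def\GL{\mathsf{GL}}

\begin{document}

\title[Cubic threefolds with two nodes]{Linearizability of cubic threefolds\\ with two nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cheltsov--Tschinkel--Zhang criterion for
linearizability of actions on 2-nodal cubic threefolds, using two
intersection numbers and the Torelli theorem for curves.
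\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. An action
of a finite group on a threefold over $k$ is called {\em linearizable} if it
is equivariantly birational to the action on $\bP^3$ given by a
4-dimensional representation. This note concerns:

\begin{probn}
Which groups of automorphisms of a cubic threefold $X\subset\bP^4$, whose
singular locus consists of two nodes, act linearizably?
\end{probn}

Cheltsov, Tschinkel, and Zhang proved that these are exactly the groups
fixing both nodes \cite[Theorem 3.3]{CTZ}. Their paper treats cubics with
$2\le s\le 9$ nodes case by case, and does not single out a main theorem. We
take this criterion as its principal result and reprove it in full, for all
such cubics and all groups, see Theorem~\ref{theo:main}. The cases $s\ge3$
are not discussed here.

The proof in \cite{CTZ} passes to a conic bundle degenerating over a plane
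quartic $D$, and identifies its intermediate Jacobian with $\JJ(D)$. It then
represents $\rH^{2,1}$ of the resolved cubic by rational 4-forms, using
vanishing theorems on a blowup of $\bP^4$. An automorphism exchanging the
nodes is diagonalized, and its eigenvalues on these forms are found to be
opposite to those on $\rH^0(D,K_D)$. By weak factorization and the Torelli
theorem, this sign obstructs linearizability. The obstruction goes back to
Benoist and Wittenberg \cite{BW}, who adapted the method of Clemens and
Griffiths \cite{CG} to nonclosed fields; see \cite{CTT} for the equivariant
theory.

The closest later argument is due to Kresch, Tanimoto, and Tschinkel
\cite[Example 6.3]{KTT}. For the involution of the conic bundle that acts
trivially on the base, they obtain the sign from the two families of lines
over $D$, via a rational equivalence and the fact that the Abel--Jacobi map
identifies $\JJ(D)$ with the intermediate Jacobian.

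We keep the conic bundle of \cite{CTZ}, the two families of lines of
\cite{KTT}, and the use of the Torelli theorem from \cite{BW}. The
simplification is that neither the intermediate Jacobian of the threefold
nor the action on it has to be determined:
\begin{itemize}
\item The lines sweep out two surfaces $S_1,S_2$, and a line $\ell\subset S_1$
satisfies
$$
S_1\cdot\ell=-1,\qquad S_2\cdot\ell=1.
$$
These two numbers already exclude linearizability of any automorphism
exchanging $S_1$ and $S_2$, see Proposition~\ref{prop:obstruction}.
\item The conic bundle is defined by the tangent cones at the nodes. Hence
an automorphism exchanging the nodes exchanges $S_1$ and $S_2$, whatever its
order and its eigenvalues, see Lemma~\ref{lemm:model}.
\end{itemize}
Residues, vanishing theorems, Chow groups, normal forms of automorphisms,
and weak factorization are not needed. Besides standard facts on cohomology
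and theta divisors, we rely on equivariant resolution of indeterminacy, the
blowup formula, and the Torelli theorem. We also prove that $D$ is smooth,
which is stated without proof in \cite{CTZ}.

\section{An obstruction to linearizability}
\label{sect:obstruction}

In this section $k=\bC$, and cohomology has integral coefficients. A dot
denotes the intersection form on $\rH^1$ of a curve or on $\rH^3$ of a
threefold, and a lower star denotes the Gysin map.

\subsection*{Ruled surfaces}

Let $Y$ be a smooth projective threefold and $j\colon S\hookrightarrow Y$ a
smooth surface. Assume that $p\colon S\to\Gamma$ is a $\bP^1$-bundle over a
smooth projective curve, with $S\cdot\ell=-1$ for every fiber $\ell$. The
{\em cylinder map}
$$
\Phi_S:=j_*p^*\colon \rH^1(\Gamma)\to\rH^3(Y)
$$
is a morphism of Hodge structures, of type $(1,1)$. Since $j^*j_*$ is
multiplication by $[S]|_S$, we have
\begin{equation}
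\label{eqn:self}
\Phi_S\alpha\cdot\Phi_S\beta=\int_S p^*(\alpha\cup\beta)\cup[S]|_S
=-\alpha\cdot\beta.
\end{equation}

For instance, let $b\colon Y'\to Y$ be a blowup with smooth center, $\Gamma$
the union of the one-dimensional components of the center, and
$E=b^{-1}(\Gamma)$. The blowup formula \cite[Theorem 7.31]{Voisin} gives an
isomorphism of Hodge structures
\begin{equation}
\label{eqn:blowup}
b^*+\Phi_E\colon \rH^3(Y)\oplus\rH^1(\Gamma)(-1)
\stackrel{\sim}{\longrightarrow}\rH^3(Y'),
\end{equation}
compatible with automorphisms of $Y$ that preserve the center. The two
summands are orthogonal, because $\rH^3(\Gamma)=0$. The intersection form is
preserved on the first summand and, by \eqref{eqn:self}, changes sign on the
second.

\subsection*{Jacobians}

The Torelli theorem \cite[Theorem 12.1]{Milne} asserts that an isomorphism
between the principally polarized Jacobians of two connected smooth
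projective curves of genus $\ge2$ is, up to sign, induced by an isomorphism
of the curves. Combining it with the argument of \cite[Section 3]{CG} gives:

\begin{lemm}
\label{lemm:torelli}
Let $C$ and $D$ be smooth projective curves, with $D$ connected of genus
$\ge2$. A morphism of Hodge structures $\psi\colon\rH^1(D)\to\rH^1(C)$ that
preserves the intersection form equals $\pm u_*$, for an isomorphism $u$ of
$D$ onto a connected component of $C$.
\end{lemm}

\begin{proof}
The form on $\rH^1(D)$ is unimodular, so $\psi$ embeds $\rH^1(D)$ as an
orthogonal direct summand. This gives a decomposition
$$
\prod_i\JJ(C_i)=\JJ(D)\times B
$$
of principally polarized abelian varieties, where the $C_i$ are the
components of $C$ of positive genus. The theta divisor of a connected curve
is irreducible. Hence the irreducible component $\Theta_D\times B$ of the
theta divisor on the right is a translate of
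$\Theta_{C_m}\times\prod_{i\ne m}\JJ(C_i)$, for some $m$. Comparing their
stabilizers under translation, we get $B=\prod_{i\ne m}\JJ(C_i)$. Passing to
orthogonal complements, $\psi$ identifies $\JJ(D)$ with $\JJ(C_m)$, and the
Torelli theorem applies.
\end{proof}

\subsection*{Exchanging two ruled surfaces}

\begin{prop}
\label{prop:obstruction}
Let $Y$ be a smooth projective threefold, with an automorphism $g$ of finite
order exchanging two smooth surfaces $S_1,S_2\subset Y$. Assume that
\begin{itemize}
\item[(1)] $S_1$ and $S_2$ meet transversally along a connected
nonhyperelliptic curve $D$ of genus $\ge3$,
\item[(2)] there is a $\bP^1$-bundle $p_1\colon S_1\to D$, restricting to the
identity on $D$, whose fibers $\ell$ satisfy $S_1\cdot\ell=-1$.
\end{itemize}
Then $Y$ is not $\langle g\rangle$-equivariantly birational to $\bP^3$, for
any regular action on $\bP^3$.
\end{prop}

\begin{proof}
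The curve $D$ is $g$-stable, and $p_2:=gp_1g^{-1}\colon S_2\to D$ is again a
$\bP^1$-bundle restricting to the identity on $D$. The cylinder maps satisfy
$\Phi_{S_2}=g_*\Phi_{S_1}g_*^{-1}$. By transversality,
\begin{equation}
\label{eqn:cross}
\Phi_{S_1}\alpha\cdot\Phi_{S_2}\beta
=\int_{D}(p_1^*\alpha)|_D\cup(p_2^*\beta)|_D=\alpha\cdot\beta .
\end{equation}

Suppose that there is an equivariant birational map
$\bP^3\dashrightarrow Y$. By \cite[Theorem 1]{RY}, it becomes a morphism
$\rho\colon W\to Y$ after a sequence of blowups $W\to\bP^3$ with smooth
$g$-stable centers. Let $C$ be the disjoint union of the one-dimensional
components of all these centers; $g$ acts on $C$, possibly trivially. Since
$\rH^3(\bP^3)=0$, repeated use of \eqref{eqn:blowup} identifies $\rH^3(W)$
with $\rH^1(C)(-1)$, equivariantly, and changing the sign of the
intersection form. Consider the morphisms of Hodge structures
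$$
\psi_i:=\rho^*\Phi_{S_i}\colon\rH^1(D)\to\rH^1(C),\qquad i=1,2.
$$
As $\rho$ has degree one, \eqref{eqn:self} and \eqref{eqn:cross} become
$$
\psi_1\alpha\cdot\psi_1\beta=\alpha\cdot\beta,\qquad
\psi_1\alpha\cdot\psi_2\beta=-\alpha\cdot\beta.
$$

By the first equality and Lemma~\ref{lemm:torelli}, $\psi_1=\epsilon u_*$,
where $\epsilon=\pm1$ and $u$ is an isomorphism of $D$ onto a component of
$C$. Then
$$
\psi_2=g_*\psi_1g_*^{-1}=\epsilon v_*,\qquad v:=gug^{-1},
$$
with the {\em same} sign $\epsilon$. The second equality now reads
$$
u_*\alpha\cdot v_*\beta=-\alpha\cdot\beta.
$$
Distinct components of $C$ have orthogonal $\rH^1$, so $u(D)=v(D)$, and the
automorphism $u^{-1}v$ of $D$ acts on $\rH^1(D)$ by $-1$. But an automorphism
acting on $\rH^0(D,K_D)$ by a scalar is the identity, since $D$ is embedded
by its canonical system. This is a contradiction.
\end{proof}

\section{Two nodes}
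\label{sect:two}

Let $X=\{f=0\}\subset\bP^4$ be a cubic threefold whose singular locus
consists of two nodes. The group $\Aut(X)$ is finite, see
\cite[Section 1]{CTZ}. Its elements extend to $\bP^4$, because $\Pic(X)$ is
generated by $\cO_X(1)$. Until Theorem~\ref{theo:main}, we keep $k=\bC$.

\subsection*{Standard form}

Choose coordinates $(x_1,x_2,y)$, with $y=(y_1,y_2,y_3)$, in which the nodes
are given by the first two basis vectors $e_1,e_2$. Then
$$
f=x_1x_2l+x_1q_1+x_2q_2+c,
$$
where $l,q_1,q_2,c$ are forms in $y$ of degrees $1,2,2,3$. The tangent cones
at the nodes are the quadrics
$$
Q_1:=\frac{\partial f}{\partial x_1}=x_2l+q_1,\qquad
Q_2:=\frac{\partial f}{\partial x_2}=x_1l+q_2.
$$
They have rank $4$; in particular, $l\ne0$. We have the identity
\begin{equation}
\label{eqn:identity}
Q_1Q_2-lf=h,\qquad\text{where}\quad h:=q_1q_2-lc\in k[y].
\end{equation}

\begin{lemm}
\label{lemm:smooth}
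The equation $h=0$ defines a smooth quartic curve $D\subset\bP^2$.
\end{lemm}

\begin{proof}
Suppose that $h$ and $dh$ vanish at some $y\ne0$. We will find a third
singular point $(x_1,x_2,y)$ of $X$.

If $l(y)\ne0$, choose $x_1,x_2$ so that $Q_1=Q_2=0$. At this point
$lf=Q_1Q_2-h$ vanishes to order at least two, and so does $f$.

Assume that $l(y)=0$, and evaluate all forms and differentials at $y$. Note
that
\begin{equation}
\label{eqn:indep}
q_i=0\quad\Longrightarrow\quad dl,\ dq_i\ \text{ are linearly independent}.
\end{equation}
Indeed, if $dq_i=-t\,dl$, then $(t,y)$ is a singular point of the quadric
surface $\{Q_i=0\}\subset\bP^3$. Since $h=0$, we may assume that $q_1=0$.
Then $0=dh=q_2\,dq_1-c\,dl$, so $q_2=c=0$ by \eqref{eqn:indep}. Thus $f,Q_1,Q_2$
vanish at $(x_1,x_2,y)$ for all $x_1,x_2$, and it remains to solve
$$
x_1x_2\,dl+x_1\,dq_1+x_2\,dq_2+dc=0.
$$
By Euler's formula, these four covectors annihilate $y$, so they lie in the
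plane with basis $dl,dq_1$. In this basis the equation becomes
$$
x_1x_2+a_1x_2+a_0=0,\qquad x_1+b_1x_2+b_0=0,
$$
where $b_1\ne0$, by \eqref{eqn:indep} for $i=2$. Eliminating $x_1$ leaves an
equation of degree exactly two in $x_2$, which has a root.
\end{proof}

\subsection*{Conic bundle}

Let $\pi\colon Y\to\bP^2$ be the conic bundle
$$
Y:=\{z_1z_2=h(y)z_0^2\}
$$
in the $\bP^2$-bundle formed by pairs $(y;z)$ of nonzero vectors in $k^3$,
modulo
$$
(y;z_0,z_1,z_2)\sim(sy;\,tz_0,\,ts^2z_1,\,ts^2z_2),\qquad s,t\in k^\times.
$$
At a singular point of $Y$ we would have $z_1=z_2=0$, hence $h=dh=0$. So $Y$
is smooth by Lemma~\ref{lemm:smooth}, and it is clearly connected. By
\eqref{eqn:identity}, the map
$$
\chi\colon X\dashrightarrow Y,\qquad (x_1,x_2,y)\mapsto(y;1,Q_1,Q_2),
$$
is an isomorphism between the open subsets $\{l\ne0\}$ and $\{lz_0\ne0\}$.
Put
$$
S_i:=\{h=z_i=0\}\subset Y,\qquad i=1,2.
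$$

\begin{lemm}
\label{lemm:model}
If $g\in\Aut(X)$ exchanges the nodes, then $\chi g\chi^{-1}$ is a regular
automorphism of $Y$ that exchanges $S_1$ and $S_2$.
\end{lemm}

\begin{proof}
Lift $g$ to $A\in\GL_5$. It exchanges the lines $ke_1$ and $ke_2$, so it acts
on $y$ by some $B\in\GL_3$. Differentiating $f\circ A=\lambda f$ along $e_2$
and along $e_1$, we find
$$
Q_1\circ A=aQ_2,\qquad Q_2\circ A=bQ_1,\qquad a,b\in k^\times.
$$
By \eqref{eqn:identity}, $h\circ B-ab\,h$ is divisible by $f$. It does not
involve $x_1$, so it is zero. Therefore $\chi g\chi^{-1}$ is the automorphism
$$
(y;z_0,z_1,z_2)\mapsto(By;z_0,az_2,bz_1),
$$
which exchanges $S_1$ and $S_2$.
\end{proof}

\subsection*{Linearizability}

\begin{theo}
\label{theo:main}
Let $X\subset\bP^4$ be a 2-nodal cubic threefold over an algebraically closed
field of characteristic zero. The action of a subgroup $G\subseteq\Aut(X)$ is
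linearizable if and only if $G$ fixes both nodes.
\end{theo}

\begin{proof}
If $G$ fixes the nodes, lift it to $\GL_5$ by requiring that $e_1$ be fixed.
Projection from $e_1$ is then an equivariant birational map to
$\bP(k^5/ke_1)$.

Otherwise, some $g\in G$ exchanges the nodes. A linearization of
$\langle g\rangle$ would be defined over an algebraically closed subfield
that embeds in $\bC$, so we may assume that $k=\bC$. By
Lemma~\ref{lemm:model}, it suffices to check conditions (1) and (2) of
Proposition~\ref{prop:obstruction} for $S_1,S_2\subset Y$.

Both surfaces are $\bP^1$-bundles over $D$, via $\pi$. Their intersection is
the common section $\{z_1=z_2=0\}$, which we identify with $D$. As a smooth
plane quartic, $D$ is connected and nonhyperelliptic, of genus $3$.

Near a point of this section, put $z_0=1$ and choose local coordinates
$(h,w)$ on $\bP^2$. Then $(z_1,z_2,w)$ are local coordinates on $Y$, in which
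$S_i=\{z_i=0\}$ and $h=z_1z_2$. Hence the surfaces meet transversally,
$\pi^*D=S_1+S_2$, and a fiber $\ell$ of $S_1$ satisfies $S_2\cdot\ell=1$.
Since $\pi$ contracts $\ell$, we obtain
$$
S_1\cdot\ell=\pi^*D\cdot\ell-S_2\cdot\ell=-1.\qedhere
$$
\end{proof}

\end{document}
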